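# Failure of the Bernstein–von Mises Phenomenon for the Dirichlet Mixture Posterior in Wicksell's Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The classical Bayesian treatment of Wicksell's problem puts a Dirichlet Process (DP) prior on the distribution $F$ of the unobserved squared radii. Gili, Jongbloed and van der Vaart asked whether the resulting posterior satisfies a Bernstein–von Mises (BvM) theorem. We show that it does not, and determine what happens instead. For a smooth, compactly supported truth $F_0$, the posterior of $(\sqrt n/\log n)(F-F_0)$ concentrates, in the sense of convergence in Lebesgue measure, at an explicit nonzero deterministic function that does not depend on the base measure. Thus the exact contraction rate is $\log n/\sqrt n$, slower than the minimax rate $\sqrt{\log n/n}$, and the average coverage of pointwise credible intervals tends to zero on the set where this function is nonzero. The same bias affects smooth functionals, which are estimable at rate $n^{-1/2}$. It persists for prior precision $n^a$ with any $a<1/2$. The proof rests on sharp asymptotics for the marginal likelihood, which is governed by the extreme values of a logarithmically correlated empirical process.

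## 1. Introduction

Planar sections of a material containing spherical particles show circles, and a photograph of a globular cluster shows projected star positions. In both cases one wants the distribution $F_0$ of a three-dimensional squared radius $X$, but observes a sample $Z_1,\dots,Z_n$ of $Z=XY$, where $Y\sim\operatorname{Be}(1,1/2)$ is independent of $X$. This is Wicksell's problem [21].

To describe the model, let $k(t):=t^{-1/2}\mathbf 1_{\{t>0\}}$ and define the Abel transforms of a measure (or density) $\lambda$ by
$$A\lambda(z):=\int k(x-z)\,d\lambda(x),\qquad A^*\lambda(x):=\int k(x-z)\,d\lambda(z).$$
If $X\sim F$, then the distribution $G_F$ of $Z$ has density
$$g_F=Am\ \text{ on }(0,\infty),\qquad dm(x):=\frac{dF(x)}{2\sqrt x}.$$
Because $k*k=\pi\mathbf 1_{(0,\infty)}$, this relation can be inverted (cf. [11]):
$$V_F(x):=Ag_F(x)=\pi\,m(x,\infty),\qquad 1-F(x)=\int q(x,z)\,k(z-x)\,g_F(z)\,dz. \tag{1.1}$$
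Here $q(x,z):=\frac2\pi\{\sqrt x+\sqrt{z-x}\,\arctan\sqrt{(z-x)/x}\}$, which extends to a real-analytic function on $(0,\infty)^2$. We write $m_0,g_0,G_0,V_0$ for the objects belonging to $F_0$.

The minimax rate for estimating $V_0(x)$ or $F_0(x)$ is $\sqrt{\log n/n}$ [13]. Gili, Jongbloed and van der Vaart [11] obtained a BvM theorem at this rate by placing a DP prior on the distribution of the *observables* and isotonizing the inverted posterior draws. The classical Bayesian procedure instead places a DP prior $\Pi$ on $F$ and applies Bayes' rule:
$$d\Pi_n(F\mid Z_1,\dots,Z_n)=\frac{\Lambda(F)\,d\Pi(F)}{D_n},\qquad \Lambda(F):=\prod_{i=1}^n\frac{g_F}{g_0}(Z_i),\qquad D_n:=\int\Lambda\,d\Pi. \tag{1.2}$$
Whether (1.2) satisfies a BvM theorem is posed as an open question in [11, Section 4]. The pointwise contraction rate announced there is $n^{-1/4}(\log n)^{3/4}$.

We answer the question in the negative. For the smooth truths specified in Section 2, our findings are as follows.

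1. **Exact rate and bias.** Under the posterior, $(\sqrt n/\log n)(F-F_0)$ converges in Lebesgue measure to an explicit function $b_F\not\equiv0$. The same holds for $V_F$.
2. **Uncertainty quantification.** The BvM theorem fails at almost every $x$ with $b_F(x)\ne0$. For analytic truths this is almost every point of the support. It also fails for smooth functionals such as the mean.
3. **Structure of the posterior.** A posterior draw has an explicit multiple of $\sqrt n$ relevant atoms, and almost all of its mass is carried by atoms $x$ of weight $(4+o(1))\sqrt{xg_0(x)/n}$.

The following heuristic explains the bias. The kernel $k$ just fails to be square integrable. Hence the score for adding an atom at $x$ is a logarithmically correlated process in $x$, at distances between $1/n$ and $1/\sqrt n$, and the posterior favours its extreme values as atom locations. In the log marginal likelihood, an atom of $m$ with weight $u\sqrt{g_0(x)/n}$ then costs $\{\frac12+\frac14(u-\sqrt2)_+^2\}\log n$. The cost per unit of mass is smallest at $u=2$. This minimal cost is proportional to $g_0(x)^{-1/2}$, so it varies with the location and acts as a penalty of order $\sqrt n\log n$ on $F$.

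### Motivation and connections with the literature

Groeneboom and Jongbloed [13] found the minimax rate in Wicksell's problem and showed that the isotonic inverse estimator attains it. Efficiency theory is developed in [12] and [10], and bootstrap intervals in [18]. The closest work is [11]. Besides the pointwise rate quoted above, it announces the Hellinger rate $n^{-1/4}(\log n)^{1/4}$ for (1.2), without proof. We prove the slightly weaker Hellinger bound that we need in Lemma A.2 and do not rely on these announcements.

For DP mixtures with ordinary smooth kernels, upper bounds on the contraction rate of the mixing distribution are given in [8, 17]. Ascolani [1] obtains nearly parametric rates, from a sharp lower bound on the marginal likelihood, when the kernel is smooth and the truth has finitely many atoms. A BvM theorem for the Euclidean parameter in semiparametric mixtures is proved in [7]. That a nonparametric prior can bias the posterior of a functional is known from [15, 5]. Rosa [16] identifies such biases by integration by parts under the posterior, and our Lemma A.5 is an identity of that kind, derived from the quasi-invariance of the gamma process [20]. None of these results covers (1.2).

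The threshold $u=\sqrt2$ in the heuristic is the freezing transition of logarithmically correlated fields [6, 4]. From that theory we use only the first-order speed of a branching random walk [2].

## 2. Main results

We assume that the truth has the form
$$dF_0(x)=2\sqrt x\,\rho(x)\,\mathbf 1_{[0,1]}(x)\,dx,\qquad \rho\in C^2[0,1],\quad \min\rho>0. \tag{2.1}$$
Thus $\rho$ is the density of $m_0$. In materials science, $\rho$ is proportional to the density of the squared radii of the embedded particles. In astronomy, $\rho(x)$ is proportional to the spatial density of stars at distance $\sqrt x$ from the centre. Under (2.1) the isotonized posterior of [11] satisfies the BvM theorem at every $x\in(0,1)$. Also
$$g_0(z)=\sqrt{1-z}\int_0^1\rho(z+(1-z)t)\,t^{-1/2}dt,$$
so $g_0(z)$ is $\sqrt{1-z}$ times a positive $C^2$ function, and $\int_0^11/g_0<\infty$.

For the prior we take
$$\Pi=\operatorname{DP}(n^a\alpha),\qquad 0\le a<\tfrac12, \tag{2.2}$$
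where $\alpha$ is a finite measure on $(0,\infty)$ that is bounded below by a positive multiple of Lebesgue measure on $(0,1]$. The question in [11] concerns $a=0$.

Define
$$\tau:=2\sqrt{1-a},\qquad c_a:=\sqrt{1-a}-\frac1{\sqrt2}>0,\qquad \kappa:=\frac{c_a}{\sqrt{g_0}}\mathbf 1_{[0,1)},\qquad\bar\kappa:=\int_0^1\kappa\rho .$$
On $(0,1)$ the equation $A^*v=\kappa$ has the solution
$$v(z):=\frac1\pi(A^*\kappa)'(z)=\frac{\kappa(0)}{\pi\sqrt z}+\frac1\pi\int_0^z\frac{\kappa'(y)}{\sqrt{z-y}}\,dy ,$$
in which the last term is $O((1-z)^{-3/4})$. The asymptotic biases of $g_F$, $V_F$ and $F$ will be
$$\beta:=(\kappa\rho-g_0v)\mathbf 1_{(0,1)},\qquad b_V(x):=\int_x^1\frac{\beta(z)}{\sqrt{z-x}}\,dz,\qquad b_F(x):=-\int_x^1\frac{q(x,z)\beta(z)}{\sqrt{z-x}}\,dz. \tag{2.3}$$
These functions are continuous on $(0,1)$, and $\int\beta=0$ because $\int g_0v=\int\rho\,A^*v$.

Throughout we use the abbreviations
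$$L:=\log n,\qquad r:=L/\sqrt n,\qquad N:=nr=\sqrt n\,L,\qquad \Delta:=(g_F-g_0)\mathbf 1_{(0,\infty)},\qquad\sigma:=m-m_0 .$$
The empirical measure is $\mathbb G_n$, the Hellinger distance is $h$, and $\lambda f:=\int f\,d\lambda$. The symbols $\mathrm P$, $\mathrm E$, $o_{\mathrm P}$ and $O_{\mathrm P}$ refer to the joint law under which the data are drawn from $G_0$ and then $F$ is drawn from the posterior. Convergence to a constant in $\mathrm P$-probability is therefore the same as posterior concentration in $G_0$-probability.

Let $K(F)$ be the least number of atoms of $F$ that carry mass at least $1-1/n$. We call the $K(F)$ heaviest atoms *principal*.

**Theorem 2.1 (Marginal likelihood and atoms).** *Assume (2.1) and (2.2). Then, in $\mathrm P$-probability,*
$$\frac{\log D_n}{\sqrt n\log n}\to-\bar\kappa,\qquad \frac{K(F)}{\sqrt n}\to\frac1\tau\int_0^1\frac{\rho}{\sqrt{g_0}},$$
*and, for every $\delta>0$,*
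$$F\Big(\Big\{x\in(0,1):\Big|\frac{\sqrt n\,F(\{x\})}{2\sqrt{xg_0(x)}}-\tau\Big|\le\delta\Big\}\Big)\to1 .$$

*Proof.* The lower bound on $D_n$ is Lemma A.1 in Appendix A. By Lemma A.2 we may restrict attention to
$$\mathcal B:=\{F:\ K(F)\le C_0\sqrt n,\ h^2(g_F,g_0)\le C_0r\}.$$
All estimates below are uniform over $\mathcal B$. We first modify $g_F$ by damping the peaks created by heavy atoms. We then bound $\Lambda(F)$ by the likelihood of the modified density, and finally integrate this bound.

*Step 1: the modified density.* For $\ell>0$, call the intervals $I=(i\ell,(i+1)\ell]$ the $\ell$-cells. Let $3I$ be the union of $I$ and its two neighbours, and put $\|M\|_\ell^2:=\ell\sum_I\sup_IM^2$.

Let $x_j$, $j\in\mathcal G$, be the principal atoms that lie in $r$-cells $I\subset[1/L,1-1/L]$ with $m(I)\le L^2/\sqrt n$. Sums over $j$ run over $\mathcal G$. Put
$$w_j:=m(\{x_j\}),\qquad\tau_j:=w_j\sqrt{n/g_0(x_j)},\qquad t_j:=(\tau_j-\sqrt2)_+ .$$
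By Lemma A.3(b), $\sum_Im(I)^2\lesssim r$. Hence the cells in $[1/L,1-1/L]$ carry $m$-mass $O(1/L)$ outside the points $x_j$, while $\kappa\lesssim L^{1/4}$ on these cells. The same lemma gives $m(B)\lesssim|B|^{1/2}$ for unions $B$ of cells. Since $\kappa(x)\lesssim(1-x)^{-1/4}$, a dyadic decomposition shows that the $x_j$ within distance $s$ of $0$ or $1$ contribute $O(s^{1/4})$ to $\sum w_j\kappa(x_j)$. With Lemma A.3(d) we conclude that
$$\sum_jw_j\kappa(x_j)\psi(x_j)\to\int_0^1\psi\kappa\rho\qquad\text{for all }\psi\in C[0,1]. \tag{2.4}$$
In particular $c_a\sum\tau_j=(\bar\kappa+o(1))\sqrt n$.

Let $k_\circ$ be $k$ restricted to $(L^8/n,\ L^{-8}/\sqrt n\,]$, and let $H:=\int k_\circ^2=(\frac12+o(1))L$. Define
$$\varphi_j(z):=\frac{k_\circ(x_j-z)}{\sqrt{ng_0(x_j)}},\qquad\varphi:=\sum_jt_j\varphi_j,\qquad g_F^\varphi:=\frac{g_Fe^{-\varphi}}{\int g_Fe^{-\varphi}} .$$
Write $G_F^\varphi$ for the distribution with density $g_F^\varphi$, and $\Lambda^\varphi(F):=\prod_i(g_F^\varphi/g_0)(Z_i)$.

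We have $0\le\varphi\lesssim\sqrt L\sum w_jk_\circ(x_j-\cdot)$, with $\sup k_\circ=\sqrt nL^{-4}$ and $\int k_\circ\le2L^{-4}n^{-1/4}$. The bound on the cell masses gives $\sup\varphi\lesssim L^{-3/2}$. Moreover, if $\ell=\theta r$ for a fixed $\theta\in(0,1]$, the Cauchy–Schwarz inequality gives
$$\|M\|_\ell^2\lesssim r\quad\Longrightarrow\quad\int|M|\varphi\lesssim L^{-4}\sqrt r\sum_{I\subset(3\ell,\infty)}m(I)\sup_{3I}|M|=o(r). \tag{2.5}$$
Taking $M=\sqrt r\,\mathbf 1_{(0,1)}$ shows that $\int\varphi=o(\sqrt r)$.

*Step 2: the likelihood inequality.* Define the contribution of nearby atoms to $g_F$, and their interaction, by
$$g^\ell(z):=\int_{(z,z+\ell]}k(x-z)\,dm(x),\qquad R:=n\sum_jt_j\int\{g^r(z)-w_jk_\circ(x_j-z)\}\varphi_j(z)\,dz .$$
Note that $w_jk_\circ(x_j-\cdot)=\tau_jg_0(x_j)\varphi_j$ and that the sum of these functions is at most $g^r$. Also $t_j\le\tau_j$, and $g_0=(1+o(1))g_0(x_j)$ on the support of $\varphi_j$. Therefore $R\ge0$ and
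$$n\int g^r\varphi=H\sum t_j\tau_j+R,\qquad n\int g_0\varphi^2\le(1+o(1))\Big(H\sum t_j^2+R\Big). \tag{2.6}$$
From $\log\int g_Fe^{-\varphi}\le-\int g_F(\varphi-\varphi^2/2)$ we obtain
$$\log\Lambda(F)\le\log\Lambda^\varphi(F)+n(\mathbb G_n-G_0)\varphi-n\int\Delta\varphi(1-\varphi/2)+\frac n2\int g_0\varphi^2 .$$
By Lemma A.3(c) and (2.5), replacing $\Delta$ by $g^r$ changes the right side by $o(N)$. By Lemma A.4, the empirical term is at most $\sqrt2H\sum t_j+o_{\mathrm P}(N)$. Using (2.6) and $t_j\tau_j=t_j^2+\sqrt2t_j$, we find
$$\log\Lambda(F)\le\log\Lambda^\varphi(F)-(1-o(1))\Big(\frac L4\sum t_j^2+\frac R2\Big)+o_{\mathrm P}(N).$$

There is a constant $c>0$ such that
$$\tfrac12-a+\tfrac14(u-\sqrt2)_+^2-c_au\ge c(u-\tau)^2,\qquad u\ge0 .$$
Indeed, the left side equals $(u-\tau)^2/4$ for $u\ge\sqrt2$, it is decreasing on $[0,\sqrt2]$, and $\tau>\sqrt2$. Let $\lambda_n:=n^{1/2-a}/L$, so that $K(F)\log\lambda_n=(\frac12-a)LK(F)+o(N)$. Define
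$$\mathcal D(F):=L\big(K(F)-|\mathcal G|\big)+L\sum_j(\tau_j-\tau)^2+R\ \ge 0.$$
Apply the elementary inequality to each $\tau_j$ and use (2.4). We obtain events $\Omega_n$, determined by the data, with $\mathrm P(\Omega_n)\to1$ and on which
$$\Lambda(F)\le\Lambda^\varphi(F)\,\lambda_n^{K(F)}\exp\{-\bar\kappa N-c\,\mathcal D(F)+o(N)\}\qquad\text{for all }F\in\mathcal B. \tag{2.7}$$
By Lemmas A.1 and A.2, we may also assume that on $\Omega_n$ we have $D_n\ge e^{-\bar\kappa N-o(N)}$ and $\Pi_n(\mathcal B^c\mid Z_1,\dots,Z_n)\le e^{-N}$.

*Step 3: integration.* By Lemma A.2, $\int\lambda_n^K\,d\Pi\le e^{o(N)}$. For fixed $F$, the variable $\Lambda^\varphi(F)$ has mean at most one. Hence (2.7) and Markov's inequality give $\log D_n\le-\bar\kappa N+o_{\mathrm P}(N)$, which proves the first assertion.

Next let $\mathcal S$ be any measurable set of pairs $(F,(Z_1,\dots,Z_n))$, with sections $\mathcal S_F$. Bayes' rule, (2.7) and Fubini's theorem give
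$$\mathrm P\big(\mathcal S\cap\{F\in\mathcal B\}\cap\Omega_n\big)\le e^{o(N)}\sup_{F\in\mathcal B}\ e^{-c\mathcal D(F)}\,(G_F^\varphi)^n(\mathcal S_F). \tag{2.8}$$
The $o(N)$ term does not depend on $\mathcal S$. Consequently there are $\delta_n\to0$ such that
$$\mathcal B':=\{F\in\mathcal B:\mathcal D(F)\le\delta_nN\}\quad\text{satisfies}\quad\mathrm P(F\in\mathcal B')\to1 .$$
On $\mathcal B'$ we have $K(F)=|\mathcal G|+o(\sqrt n)$ and $\sum|\tau_j-\tau|=o(\sqrt n)$, so the second assertion follows from (2.4). Finally, (2.4) with $\psi(x)=2\sqrt{xg_0(x)}/c_a$ shows that the $x_j$ carry $F$-mass $1-o(1)$. Those with $|\tau_j-\tau|>\delta$ carry mass at most $C_\delta n^{-1/2}\sum(\tau_j-\tau)^2=o(1)$. ∎

Inequality (2.8) says that, as far as events of probability $e^{-cN}$ are concerned, the data may be treated as a sample from $g_F^\varphi$. We apply this to the *residual measure*
$$d\nu(z):=\frac{d\mathbb G_n(z)}{g_F(z)}-\mathbf 1_{(0,\infty)}(z)\,dz .$$
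Lemma A.6 shows that $\nu$ acts on suitable test functions like $-\varphi(z)\,dz$. On the other hand, $\int A(fm)\,d\nu$ is the normalized score for reweighting $F$ by $f$, and Lemma A.5 shows that it is small under the posterior. Comparing the two facts gives the bias.

**Theorem 2.2 (Smooth functionals).** *Assume (2.1) and (2.2). Let $\psi$ be bounded and measurable on $[0,\infty)$, with restriction to $[0,1]$ in $C^2[0,1]$. Then, in $\mathrm P$-probability,*
$$\frac{\sqrt n}{\log n}\big(G_F\psi-G_0\psi\big)\to\int_0^1\psi\beta .$$

*Proof.* We work on $\mathcal B'$. Let $f$ be bounded and Lipschitz, and for $z>0$ put $u_z(x):=(f(x)-f(z))k(x-z)$. Then $|u_z'(x)|\lesssim k(x-z)$. Thus $u_z=A^*e_z$, where $e_z:=\pi^{-1}A^*u_z'$ is uniformly bounded and supported in $[z,\infty)$. It follows that
$$A(f\sigma)(z)-f(z)\Delta(z)=\int u_z\,d\sigma=\int e_z\Delta=O(\|\Delta\|_1)=O(\sqrt r). \tag{2.9}$$

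Since $\psi g_0$ is $\sqrt{1-z}$ times a $C^2$ function on $[0,1]$, the transform $A(\psi g_0)$ is $1-x$ times a $C^2$ function. Hence $f:=-(A(\psi g_0))'/(\pi\rho)$ belongs to $C^1[0,1]$, and Abel inversion gives $A(fm_0)=\psi g_0$. Extend $f$ by a constant to $(1,\infty)$ and put
$$\chi:=\psi g_F-A(fm).$$
Then $|\chi|\lesssim g_F$, and $\chi=(\psi-f)\Delta+O(\sqrt r)$ by (2.9).

On $\{g_F<g_0/2\}\cup(1,\infty)$ we have $\chi^2/g_F\lesssim g_F\lesssim(\sqrt{g_F}-\sqrt{g_0})^2$. Elsewhere $\chi^2/g_F\lesssim(\sqrt{g_F}-\sqrt{g_0})^2+r/g_0$. So $\int\chi^2/g_F\lesssim r$, and Lemma A.6 applies to $\chi$. Together with Lemma A.5 and $\int\varphi=o(\sqrt r)$, it gives
$$G_F\psi-\mathbb G_n\psi=-\int\chi\,d\nu-\int A(fm)\,d\nu=\int\chi\varphi+o_{\mathrm P}(r)=r\int_0^1(\psi-f)\kappa\rho+o_{\mathrm P}(r).$$
It remains to note that $\int f\kappa\rho=\int A(fm_0)\,v=\int\psi g_0v$ and that $(\mathbb G_n-G_0)\psi=o_{\mathrm P}(r)$. ∎

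Theorem 2.2 identifies the bias only after smoothing, and leaves open whether $r^{-1}(F-F_0)$ oscillates on small scales. Our main theorem shows that it does not.

**Theorem 2.3 (Exact asymptotics of the posterior).** *Assume (2.1) and (2.2). For every $\delta>0$,*
$$\int_0^1\mathrm E\,\Pi_n\Big(\Big|\frac{\sqrt n}{\log n}\big(F(x)-F_0(x)\big)-b_F(x)\Big|>\delta\ \Big|\ Z_1,\dots,Z_n\Big)\,dx\to0 .$$
*The same holds with $F,F_0,b_F$ replaced by $V_F,V_0,b_V$.*

*Proof.* We first use monotonicity to smooth at a small multiple of the scale $r$. We then decompose $\Delta$ by means of the residual measure. The one singular term in this decomposition is a Hilbert transform of the smoothed score function, whose convergence in $\mathbb L_1$ is the content of Lemma A.7.

Let $Q\lambda(x):=\int q(x,z)k(z-x)\,d\lambda(z)$, where $q$ is either as in (1.1) or identically one. Fix a compact interval $J\subset(0,1)$. Say that random functions $u_n$ *tend to $u$ in measure* if $\int_J\mathrm P(|u_n(x)-u(x)|>\delta)\,dx\to0$ for all $\delta>0$. We must show that $r^{-1}Q\Delta\to Q\beta$ in measure, and may work on $\mathcal B'$.

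*Step 1: smoothing.* Fix $\theta\in(0,1]$ and put $\ell:=\theta r$. Let $\eta_0$ be the uniform density on $[-\ell/2,\ell/2]$, and let $\eta:=\eta_0*\eta_0$. By (1.1), $Qg_F$ is nonincreasing and $Qg_0$ is Lipschitz. Hence
$$(\eta*Q\Delta)(x+\ell)-C\ell\le Q\Delta(x)\le(\eta*Q\Delta)(x-\ell)+C\ell .$$
Since $J$ and $\theta$ are arbitrary, it suffices to show that $r^{-1}\eta*Q\Delta$ tends to $Q\beta$ in measure, up to an error whose $\mathbb L_1(J)$-norm is at most $C\theta$, with $C$ independent of $\theta$.

Such errors will come from the following estimate. If $\xi$ is a signed measure on a fixed compact subset of $(0,1)$ and $e$ is bounded and Lipschitz, then
$$\|\eta*Q(e\xi)-Q(e\cdot(\eta*\xi))\|_{\mathbb L_1(J)}\le C\ell\,\|\xi\|_{TV}. \tag{2.10}$$
Indeed, the difference at $x$ is the integral of $\{q(x-t,z)e(z)-q(x,z+t)e(z+t)\}k(z+t-x)$ with respect to $\eta(t)\,dt\,d\xi(z)$, and the term in braces is $O(\ell)$.

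*Step 2: the regular terms.* Let $\zeta$ be smooth, compactly supported in $(0,1)$ and equal to one near $J$. For $x\in J$, Theorem 2.2 applies to $\psi(z)=(1-\zeta(z))q(x,z)k(z-x)$. This function is uniformly Lipschitz in $x$, so smoothing in $x$ changes $\int\psi\Delta$ by $O(\ell\|\Delta\|_1)=o(r)$. Therefore
$$r^{-1}\eta*Q((1-\zeta)\Delta)\to Q((1-\zeta)\beta)\quad\text{in measure}. \tag{2.11}$$
For the remaining part we use the identity of measures
$$\zeta\Delta=\zeta(\mathbb G_n-G_0)-\zeta\Delta\nu-\zeta g_0\nu . \tag{2.12}$$
By Lemma A.3(d), $g_F$ is bounded away from zero on every interval $(0,1-s]$. On such an interval $\nu$ and $\Delta\nu$ therefore have bounded total variation.

The variable $\eta*Q(\zeta(\mathbb G_n-G_0))(x)$ is centred with variance $O(L/n)=o(r^2)$, so the first term of (2.12) is negligible.

For the second term, apply Lemma A.6(b) to the functions $\zeta\Delta\cdot(\eta*u)$ with $|u|\le1$. The expected supremum in that lemma is the expected $\mathbb L_1$-norm of $\eta*\{(\zeta\Delta/g_F)(\mathbb G_n-G_F^\varphi)\}$. Bounding this by the $\mathbb L_2$-norm gives $O(\sqrt{r/(n\ell)})=o(r)$. Thus
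$$\|\eta*(\zeta\Delta\nu+\zeta\Delta\varphi)\|_1=o_{\mathrm P}(r).$$
By Lemma A.6(a), the functions $r^{-1}\eta*(\zeta\Delta\varphi)$ are bounded in $\mathbb L_1$ and converge weakly, as measures, to $\zeta\kappa\rho$. Their images under $Q$ converge in $\mathbb L_1(J)$, because $z\mapsto q(\cdot,z)k(z-\cdot)$ is continuous as a map into $\mathbb L_1(J)$. Hence, up to an error of type (2.10),
$$-r^{-1}\eta*Q(\zeta\Delta\nu)\to Q(\zeta\kappa\rho)\quad\text{in measure}. \tag{2.13}$$

*Step 3: the singular term.* Put
$$W:=r^{-1}\eta*A^*\nu,\qquad Tu:=\pi^{-1}Q\big(\zeta g_0\,(A^*u)'\big).$$
Abel inversion gives $r^{-1}\eta*\nu=\pi^{-1}(A^*W)'$. Up to an error of type (2.10), $r^{-1}\eta*Q(\zeta g_0\nu)$ is thus equal to $TW$. Since $T\kappa=Q(\zeta g_0v)$, in view of (2.3) and (2.11)–(2.13) it remains to show that $T(W-\kappa)\to0$ in measure.

Let $\zeta_1$ be smooth, compactly supported in $(0,1)$ and equal to one on an open interval containing the support of $\zeta$. For fixed $x\in J$,
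$$T\big((1-\zeta_1)(W-\kappa)\big)(x)=\int f_x\,(W-\kappa),$$
where
$$f_x(y):=-\frac{1-\zeta_1(y)}{2\pi}\int_{z>y}\frac{q(x,z)k(z-x)(\zeta g_0)(z)}{(z-y)^{3/2}}\,dz$$
is smooth on $\mathbb R$ and vanishes to the right of the support of $\zeta$. This term tends to zero in probability by Lemma A.7(a).

Now let $u:=\zeta_1(W-\kappa)$. It is Lipschitz with compact support, and $\|u\|_1=o_{\mathrm P}(1)$ by Lemma A.7(b). With $e(x,z):=q(x,z)(\zeta g_0)(z)$, integration by parts gives
$$\pi Tu(x)=e(x,x)\,A\big((A^*u)'\big)(x)-\int_x^\infty\partial_z\big[\{e(x,z)-e(x,x)\}k(z-x)\big]\,A^*u(z)\,dz .$$
The derivative in the last integral is $O(k(z-x))$ for $z\le2$ and $O(z^{-3/2})$ for $z>2$. So this integral has $\mathbb L_1(J)$-norm $O(\|u\|_1)$.

Since $|\hat k(\omega)|^2=\pi/|\omega|$, the operator $u\mapsto A((A^*u)')$ has Fourier multiplier $i\pi\operatorname{sgn}\omega$. It is therefore a multiple of the Hilbert transform $\mathcal H$. Kolmogorov's inequality $|\{|\mathcal Hu|>\delta\}|\le C\|u\|_1/\delta$ shows that $Tu\to0$ in measure, which completes the proof. ∎

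We close the section with the consequences for uncertainty quantification.

**Corollary 2.4 (Failure of BvM and of coverage).** *Assume (2.1) and (2.2), and let $\mathcal N:=\{x\in(0,1):b_F(x)\neq0\}$.*

*(a) The set $\mathcal N$ contains an interval $(0,x_0)$. If $\rho$ is real-analytic on $[0,1]$, then $(0,1)\setminus\mathcal N$ consists of isolated points.*

*(b) For almost every $x\in\mathcal N$, there is no estimator $T_n$ with $T_n-F_0(x)=O_{\mathrm P}(\sqrt{\log n/n})$ such that the posterior law of $\sqrt{n/\log n}\,(F(x)-T_n)$ converges weakly, in probability, to a probability distribution.*

*(c) Let $C_n(x)$ be the interval between the posterior $\epsilon$- and $(1-\epsilon)$-quantiles of $F(x)$, for a fixed $\epsilon\in(0,1/2)$. Then*
$$\int_{\mathcal N}\mathrm P\big(F_0(x)\in C_n(x)\big)\,dx\to0 .$$

*The same statements hold for $V_F$, with $b_V$ in place of $b_F$.*

*Proof.* (a) With $c':=c_a\sqrt{g_0(0)}/\pi$ we have $\beta(z)=-c'z^{-1/2}+O((1-z)^{-1/4})$ on $(0,1)$. Thus $b_V(x)=-c'\log(1/x)+O(1)$ as $x\downarrow0$.

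Since $\int\beta=0$, we can write $b_F(x)=\int\Theta(z/x)\beta(z)\,dz$, where $\Theta(u):=\frac2\pi\{\arcsin\sqrt{1\wedge u^{-1}}-k(u-1)\}$. The function $\Theta$ is $O(u^{-3/2})$ at infinity, and integration by parts gives $\int_0^\infty\Theta(u)u^{-1/2}du=4/\pi$. Hence $b_F(x)=-(4c'/\pi)\sqrt x+O(x)$. Both biases are therefore negative near zero.

If $\rho$ is analytic, then $\kappa$ is analytic on $[0,1)$. So $A^*\kappa(z)=\sqrt z\int_0^1\kappa(zt)(1-t)^{-1/2}dt$ and $\beta$ are analytic on $(0,1)$. Splitting the integrals in (2.3) at a fixed point to the right of $x$ and rescaling the first piece shows that $b_V$ and $b_F$ are analytic on $(0,1)$. Their zeros are then isolated.

(b) By Theorem 2.3 there is a subsequence along which $r^{-1}(F(x)-F_0(x))\to b_F(x)$ in $\mathrm P$-probability for almost every $x$. An estimator as in (b) would give $F(x)-F_0(x)=O_{\mathrm P}(\sqrt{L/n})=o_{\mathrm P}(r)$, and hence $b_F(x)=0$.

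(c) If $|b_F(x)|>\delta$ and $F_0(x)\in C_n(x)$, then the posterior probability in Theorem 2.3 is at least $\epsilon$. Apply Markov's inequality, integrate over $\{|b_F|>\delta\}$, and let $\delta\downarrow0$. ∎

## 3. An Example and Discussion about Uncertainty Quantification

Suppose that the stars are uniformly distributed in the unit ball. Then $F_0(x)=x^{3/2}$, $\rho=3/4$ and $g_0(z)=\frac32\sqrt{1-z}$. Take the DP prior with uniform base measure on $[0,1]$, or even with base measure $F_0$ plus any positive multiple of the uniform measure. Since $\rho$ is analytic, Corollary 2.4 shows that the coverage of the pointwise $95\%$ credible intervals, averaged over $x\in(0,1)$, tends to zero.

The bias of the mean can be computed by hand. We have $\int x\,dF(x)=\frac32\int z\,dG_F(z)$. For $\psi(z)=1-z$, the function in the proof of Theorem 2.2 is $f(x)=\frac32(1-x)$, and $\int(\psi-f)\kappa\rho=-c_0\sqrt6/14$. Hence, in $\mathrm P$-probability,
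$$\frac{\sqrt n}{\log n}\Big(\int x\,dF(x)-\frac35\Big)\to\frac{3\sqrt6}{28}\Big(1-\frac1{\sqrt2}\Big)\approx0.077 .$$
The estimator $\frac32\bar Z_n$, in contrast, is unbiased with error of order $n^{-1/2}$.

The bias functions do not involve $\alpha$. No choice of a base measure allowed by (2.2), or of a fixed precision, removes them. Precision $n^a$ only multiplies them by $c_a/c_0$, which is positive for all $a<1/2$.

For $F_0(x)$, the ratio of the bias to the efficient standard error grows like $\sqrt{\log n}$, so the loss of coverage may set in slowly. Asymptotically, however, the comparison with [11] is clear. Under (2.1) the isotonized posterior is efficient and has correct coverage, whereas the posterior (1.2) has neither property.

## 4. Conclusion

We have determined the first-order behaviour of the DP mixture posterior in Wicksell's problem for smooth, compactly supported truths. Its error is deterministic and of exact order $\log n/\sqrt n$, which rules out the BvM theorem asked for in [11].

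Several questions remain. Theorem 2.3 holds in Lebesgue measure, and we have not proved convergence at each prescribed point. We have not treated unbounded supports or rough truths. It is also open whether the posterior is asymptotically normal after recentring. Finally, $c_a\downarrow0$ as $a\uparrow1/2$. This suggests that a precision of order $\sqrt n$, or a hyperprior on the precision, may restore the BvM phenomenon.

## Appendix A: Complementary results

For fixed $F$ the density $g_F$ is finite almost everywhere, so $0<g_F(Z_i)<\infty$ holds $\mathrm P$-almost surely. Ratios $\chi/g_F$ are set to zero where $g_F\in\{0,\infty\}$. All suprema of empirical processes below can be taken over countable subclasses.

Lemmas A.1–A.4 are used in the proof of Theorem 2.1. Lemmas A.4, A.6 and A.7 use the notation of that proof, and the last two also use (2.8).

**Lemma A.1 (Lower bound on the marginal likelihood).** $\log D_n\ge-\bar\kappa N-o_{\mathrm P}(N)$.

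*Proof.* Fix $s,\delta\in(0,1/4)$, and put $d:=n^{-1/2}$ and $\varepsilon:=L/n$. Constants written $C$ or $\lesssim$ do not depend on $s$. Terms written $o(\cdot)$, $O(\cdot)$, $o_{\mathrm P}$ or $O_{\mathrm P}$ may.

*Step 1: positions of the atoms.* Cut $(0,1]$ from left to right into intervals $B_j=(y_{j-1},y_j]$, $j\le K_0$, as follows.

- If $y_{j-1}\in[s,1-s]$, call $j$ *inner* and take $m_0(B_j)=\tau d\sqrt{g_0(y_{j-1})}$.
- Otherwise call $j$ *outer* and take $m_0(B_j)=d$, except that the last interval has mass between $d$ and $2d$.

The number $K_1$ of inner indices satisfies $\tau K_1/\sqrt n\to\int_s^{1-s}\rho/\sqrt{g_0}$, and $K_0-K_1\lesssim s\sqrt n$.

Write $k\mathbf 1_{(\varepsilon,\infty)}=k_1+k_2$, where $k_2(t):=\min(k(t),\,t_+d^{-3/2})$. Then $k_1$ is supported in $(0,d]$, $|k_1|\le k$, and $|k_1-k\mathbf 1_{(\varepsilon,d]}|\le d^{-1/2}$. Put
$$\Phi_i(x):=\sqrt n\,(\mathbb G_n-G_0)\big[k_i(x-\cdot)/g_0\big],\qquad i=1,2 .$$
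For outer $j$ let $x_j:=y_j$. We claim that for inner $j$ there are data-dependent points $x_j$ in the middle half of $B_j$ such that
$$\sum_{j\text{ inner}}\Big((1-\delta)\frac L{\sqrt2}-\sqrt{g_0(y_{j-1})}\,\Phi_1(x_j)\Big)_+=o_{\mathrm P}(N). \tag{A.1}$$

By [14], on a suitable probability space the empirical process is uniformly within $O_{\mathrm P}(L/\sqrt n)$ of a $G_0$-Brownian bridge. For $x$ in an inner interval, $k_1(x-\cdot)/g_0$ has total variation $O(\varepsilon^{-1/2})$, and $\int|k_1|=o(1)$. Hence, uniformly in such $x$,
$$\Phi_1(x)=Y(x)+O_{\mathrm P}(\sqrt L),\qquad Y(x):=\int k_1(x-z)\,g_0(z)^{-1/2}\,d\mathbb W(z),$$
where $\mathbb W$ is a Brownian motion.

We have $\int k_1^2=\log(d/\varepsilon)+O(1)$. For $t\lesssim d$ we also have $\int k_1k_1(\cdot+t)\le\int_0^d\{y(y+t)\}^{-1/2}dy\le\log(d/t)+C$. So for $x,x'\in B_j$ with $|x-x'|\ge\varepsilon$,
$$g_0(y_{j-1})\,\mathrm E\big(Y(x)-Y(x')\big)^2\ge2\log(|x-x'|/\varepsilon)-C .$$

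Fix a large integer $b$. In the middle half of $B_j$ place a translate of the set of points $\varepsilon\sum_{i=1}^p2e_i(2b)^{i+1}$ with digits $e_i\in\{0,\dots,b-1\}$. This is possible with $p=\log(d/\varepsilon)/\log(2b)-O(1)$. Two points whose highest differing digit has index $i$ are at least $\varepsilon(2b)^{i+1}$ apart. For them the last display is at least $2i\log(2b)$, if $b$ is large.

The number $2i\log(2b)$ is the corresponding increment variance of a branching random walk on the $b$-ary tree of depth $p$ with $N(0,\log(2b))$ steps. The expected maximum of this walk is $(1+o(1))p\sqrt{2\log b\,\log(2b)}$, by [2] and Gaussian concentration. By the Sudakov–Fernique inequality, the expected maximum of $\sqrt{g_0(y_{j-1})}\,Y$ over our points is therefore at least $(1-\delta)L/\sqrt2$ for large $b$ and $n$. The variance of a Gaussian maximum is at most the largest individual variance, here $O(L)$. If $x_j$ maximizes $\Phi_1$ over the points, the left side of (A.1) is thus $O_{\mathrm P}(\sqrt{nL})$. This proves the claim.

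*Step 2: prior mass.* Let $U_j:=(x_j-\varepsilon,x_j]\subset B_j$, and in this proof put $w_j:=F(U_j)/(2\sqrt{x_j})$. Let $\mathcal A$ be the set of $F$ such that
$$\Big|\sum_{i\ge j}w_i-(1-C_1d)\,m_0(y_{j-1},1]\Big|\le d/L\qquad\text{for all }j\le K_0 .$$
These constraints imply that $w_j=(1+o(1))m_0(B_j)$ uniformly in $j$. They also imply that $\tilde\sigma:=\sum w_j\delta_{x_j}-m_0$ satisfies $\sup_x|\tilde\sigma(x,\infty)|\lesssim d$. If the constant $C_1$ is large enough, the remaining mass
$$p_0:=1-\sum_j2\sqrt{x_j}\,w_j=-\int_0^1\tilde\sigma(x,\infty)\,x^{-1/2}dx$$
lies between $d$ and $Cd$.

The vector formed by $p_0$ and the $p_j:=F(U_j)$ is Dirichlet distributed. Its parameters satisfy $\alpha_0\gtrsim1$, $\alpha_j\gtrsim n^a\varepsilon$ and $\sum\alpha_j=n^a|\alpha|$. On $\mathcal A$ all $p_j\ge1/n$. Using $\Gamma(1+t)\le(1+t)^t$, we bound its density there by
$$\Gamma(n^a|\alpha|)\prod_{j\ge0}\frac{\alpha_j\,p_j^{\alpha_j-1}}{\Gamma(1+\alpha_j)}\ge e^{-O(n^aL)}\prod_{j\ge1}\frac{\alpha_j}{p_j}.$$
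Now $dp_j/p_j=dw_j/w_j$ and $w_j\lesssim d$, and the constraints define a set of $(w_j)$ of volume $(2d/L)^{K_0}$. Hence
$$\log\Pi(\mathcal A)\ge-(1-a)K_0L-o(N). \tag{A.2}$$

*Step 3: the likelihood on $\mathcal A$.* The bounds in this step are uniform in $F\in\mathcal A$. Since $k$ is decreasing on $(0,\infty)$, we have $g_F\ge\tilde g:=\sum_jw_j(k_1+k_2)(x_j-\cdot)$. Moreover
$$\tilde g(z)-g_0(z)=\sum_jw_jk_1(x_j-z)+\int k_2(x-z)\,d\tilde\sigma(x)-\int(k-k_2)(x-z)\,dm_0(x). \tag{A.3}$$
The last two terms are at most $C\sqrt d$ in absolute value, and the first is at least $-C\sqrt d$. Thus $\tilde g\ge g_0/2$ when $1-z\ge Cd$. When $\varepsilon<1-z<Cd$, the atom $x_{K_0}=1$ alone gives $\tilde g\gtrsim\sqrt d\gtrsim g_0$.

So $u:=\tilde g/g_0-1$ is bounded away from $-1$ on $(0,1-\varepsilon)$, uniformly in $s$. This interval contains all observations with probability tending to one, since $n\varepsilon^{3/2}\to0$.

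The $x_j$ are at least $c_sd$ apart. If $x_j$ is the first of them to the right of $z$, it follows that
$$|\tilde g(z)-g_0(z)|\le w_j(k\mathbf 1_{(\varepsilon,d]})(x_j-z)+C_s\sqrt d .$$
In particular $u\to0$ uniformly on $(0,1-s/2]$. We use $\log(1+u)\ge u-(\frac12+o(1))u^2$ on this interval, and $\log(1+u)\ge u-Cu^2$ on the rest. Since $nd\,\mathbb G_ng_0^{-2}=O_{\mathrm P}(\sqrt n)$, we obtain
$$\log\Lambda(F)\ge n\mathbb G_nu-\big(\tfrac12+o(1)\big)\sum_{j\text{ inner}}E_j-C\sum_{j\text{ outer}}E_j-o_{\mathrm P}(N),$$
where $E_j:=nw_j^2\,\mathbb G_n[(k^2\mathbf 1_{(\varepsilon,d]})(x_j-\cdot)/g_0^2]$.

Bernstein's inequality and a union bound show that, with probability tending to one, $|(\mathbb G_n-G_0)(B)|\lesssim\sqrt{|B|L/n}$ for all intervals $B$ with $|B|\ge\varepsilon$. Integration by parts then gives $(\mathbb G_n-G_0)(k^2\mathbf 1_{(\varepsilon,d]})(x-\cdot)=O(1)$ uniformly in $x$. Hence $E_j=(1+o(1))\tau^2L/2$ uniformly over inner $j$.

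The outer $x_j$ are deterministic and $nw_j^2\lesssim1$. So the sum of the outer $E_j$ is dominated by a variable whose mean is at most a constant times
$$L\sum_{j\text{ outer},\ j<K_0}(1-x_j)^{-1/2}+\varepsilon^{-1/2}\lesssim\sqrt s\,N .$$

For the linear term, first note that $nG_0u=n(\int\tilde g-1)=O(n\sqrt\varepsilon)=o(N)$. Next decompose $n(\mathbb G_n-G_0)u$ according to (A.3).

- The third term is deterministic and contributes $O_{\mathrm P}(\sqrt{nd})$.
- The second contributes $\sqrt n\int\Phi_2\,d\tilde\sigma$, which is bounded in absolute value by $C\int_0^1|\Phi_2'|$. This is $O_{\mathrm P}(\sqrt n)$, because $\mathrm E\int_0^1\Phi_2'^2\le\|k_2'\|_2^2\int_0^11/g_0\lesssim n$.
- The first contributes $\sqrt n\sum w_j\Phi_1(x_j)$. By the Cauchy–Schwarz inequality and the last display, its outer part is $O_{\mathrm P}(\sqrt{K_0N})=o_{\mathrm P}(N)$. By (A.1), its inner part is at least $(1-\delta)K_1\tau L/\sqrt2-o_{\mathrm P}(N)$.

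Combine these bounds with (A.2). With probability at least $1-Cs^{1/4}-o(1)$,
$$\log D_n\ge K_1L\Big(\frac\tau{\sqrt2}-\frac{\tau^2}4-(1-a)\Big)-C(\delta+s^{1/4})N .$$
The expression in large parentheses equals $-\tau c_a$, and $\tau c_aK_1L\le(\bar\kappa+o(1))N$. Let $s,\delta\downarrow0$. ∎

**Lemma A.2 (Contraction).** *With $\lambda_n=n^{1/2-a}/L$ we have $\int\lambda_n^{K(F)}d\Pi(F)\le e^{O(\sqrt n)}$. If $C_0$ is large enough, then $\Pi_n(\mathcal B^c\mid Z_1,\dots,Z_n)\le e^{-N}$ with probability tending to one.*

*Proof.* We use a stick-breaking sieve, as in [19]. In the stick-breaking construction, the negative logarithms of the successive remaining masses form a Poisson process with rate $n^a|\alpha|$. So $K(F)-1$ is dominated by a Poisson variable with mean $n^a|\alpha|L$, which gives the first claim. It follows that $\Pi(K>C_2\sqrt n)\le e^{-(\bar\kappa+3)N}$ for a large constant $C_2$.

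To construct tests, collapse each of the sets $(0,n^{-2}]$ and $(1,\infty)$ to a single point of the sample space. This changes $h^2(g_F,g_0)$ by $O(1/n)$. For $x<x'$, the total variation distance between $G_{\delta_x}$ and $G_{\delta_{x'}}$ is $\sqrt{1-x/x'}$. After collapsing, the $G_{\delta_x}$ with $x\le n^{-2}$ coincide, and those with $x\ge n$ are within $O(1/n)$ of each other. Hence $\{G_{\delta_x}:x>0\}$ has an $O(1/n)$-net of size $n^{O(1)}$.

Rounding the principal weights to multiples of $n^{-2}$, we cover $\{G_F:K(F)\le C_2\sqrt n\}$ by $e^{O(N)}$ Hellinger balls of radius $O(n^{-1/2})=o(\sqrt r)$. For a centre at distance $t$ from $G_0$, there is a test of $G_0$ against the ball of radius $t/2$ with both errors at most $e^{-nt^2/8}$ [9, Appendix D].

Take the maximum of these tests over the centres with $t^2\ge C_0r/2$. For large $C_0$ its level tends to zero. Its type II error is at most $e^{-(\bar\kappa+3)N}$ at every $F\notin\mathcal B$ with $K(F)\le C_2\sqrt n$. On the event that the test accepts and $D_n\ge e^{-(\bar\kappa+1)N}$, the posterior mass of $\mathcal B^c$ therefore has expectation at most $2e^{-2N}$. Conclude by Lemma A.1 and Markov's inequality. ∎

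In what follows, $\theta\in(0,1]$ is fixed and $\ell=\theta r$. As before, $\eta_0$ is the uniform density on $[-\ell/2,\ell/2]$ and $\eta=\eta_0*\eta_0$. Cells are $\ell$-cells, and constants may depend on $\theta$. We use the seminorm
$$[u]^2:=\iint\frac{|u(x)-u(y)|^2}{|x-y|^2}\,dx\,dy\asymp\int|\omega|\,|\hat u(\omega)|^2d\omega .$$

**Lemma A.3 (Regularity).** *Uniformly in $F\in\mathcal B$:*

*(a) $|\int\eta*u\,d\sigma|\lesssim\sqrt r\,[u]$ for every Lipschitz $u$ with compact support in $[2\ell,\infty)$.*

*(b) $\sum_{I\subset(3\ell,\infty)}m(I)^2\lesssim r$. Consequently $m(B)\lesssim|B|^{1/2}$ for every union $B$ of such cells.*

*(c) Let $p_\ell(t):=\ell^{-1/2}(1+|t|/\ell)^{-3/2}\mathbf 1_{\{t>-\ell\}}$. There is a function $M$ with $\|M\|_\ell^2\lesssim r$ such that*
$$|\Delta(z)-g^\ell(z)|+\int p_\ell(x-z)\,dm(x)\le M(z)\qquad\text{whenever }z>4\ell\text{ and }g_F(z)<\infty.$$

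*(d) $m\to m_0$ vaguely on $(0,\infty)$. For each $s\in(0,1)$ and all large $n$, $g_F\ge c_s>0$ on $(0,1-s]$, where $c_s$ does not depend on $\theta$.*

*Proof.* Let $h_I^2:=\int_I(\sqrt{g_F}-\sqrt{g_0})^2$. Since $g_0$ is bounded, $\int_I|\Delta|\lesssim\sqrt\ell\,h_I+h_I^2$. Also $\sup_I|\eta*\Delta|\le\ell^{-1}\int_{3I}|\Delta|$. Hence
$$\|\eta*\Delta\|_2^2\le\|\eta*\Delta\|_\ell^2\lesssim r+r^2/\ell\lesssim r. \tag{A.4}$$

(a) We have $u=A^*e$, where $e:=\pi^{-1}A^*u'$ is bounded and supported in $[2\ell,\infty)$. Plancherel's theorem gives $\|e\|_2\asymp[u]$. Thus $\int\eta*u\,d\sigma=\int e\cdot(\eta*\Delta)$, and (A.4) applies.

(b) Take finitely many numbers $c_I\ge0$ with $\sum c_I^2=1$. Put $u:=\sum c_Iu_I$, where $u_I$ is the trapezoidal function equal to one on $I$ and supported on $3I$. Then $[u]^2\lesssim\|u\|_2\|u'\|_2\lesssim1$, and $\eta*u\ge c_I/2$ on $I$. By (a),
$$\sum c_Im(I)\lesssim\int\eta*u\,dm_0+\sqrt r\lesssim\sqrt r .$$
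Take the supremum over $(c_I)$. The second claim follows from the Cauchy–Schwarz inequality.

(c) We have $\eta*k\lesssim\ell^{-1/2}$ everywhere, and $|k-\eta*k|(t)\lesssim\ell t^{-3/2}$ for $t>2\ell$. Therefore
$$k-\eta*k=k\mathbf 1_{(0,\ell]}+O(p_\ell). \tag{A.5}$$
For $z>4\ell$, $\Delta(z)-\eta*\Delta(z)=\int(k-\eta*k)(x-z)\,d\sigma(x)$. So we may take
$$M(z):=C\Big(|\eta*\Delta|(z)+\int p_\ell(x-z)\,d(m+m_0)(x)\Big)\mathbf 1_{\{z>4\ell\}} .$$
The bound on $\|M\|_\ell$ follows from (A.4), (b) and Young's inequality for sequences.

(d) For smooth $u$ with compact support in $(0,\infty)$, $\int u\,d\sigma=\pi^{-1}\int(A^*u')\Delta=O(\sqrt r)$. This gives vague convergence. The lower bound follows from $g_F(z)\ge m(1-s,1]$ for $z\le1-s$. ∎

**Lemma A.4 (Extreme values of the score).** $\sup_{F\in\mathcal B}\{n(\mathbb G_n-G_0)\varphi-\sqrt2H\sum_jt_j\}\le o_{\mathrm P}(N)$.

*Proof.* We have $n(\mathbb G_n-G_0)\varphi=\sum t_j\Psi(x_j)$, where
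$$\Psi(x):=\sqrt{n/g_0(x)}\,(\mathbb G_n-G_0)k_\circ(x-\cdot),\qquad x\in[1/L,1-1/L].$$
The function $k^+(t):=\sup_{0\le y\le1/n}k_\circ(t-y)$ satisfies $\int(k^+-k_\circ)\lesssim L^{-4}n^{-1/2}$ and $\int(k^+)^2=H+o(1)$. Let $\Psi^+$ be defined as $\Psi$, but with $k^+$. Then $\Psi(x)\le(1+o(1))\max(\Psi^+(x'),0)+o(1)$ for $x\in[x'-1/n,x']$.

The variable $\Psi^+(x')$ has variance at most $(1+o(1))H$ and is a sum of independent centred terms that are uniformly $o(1)$. For fixed $y>0$, Bernstein's inequality gives $\mathrm P(\Psi^+(x')>yH)\le e^{-(1-o(1))y^2H/2}$.

Take a grid of mesh $1/n$. It has $e^{(1+o(1))H}$ points in each $r$-cell and $e^{(2+o(1))H}$ points in total. So $\sup\Psi\le3H$ with probability tending to one. Also, for fixed $\delta>0$ and large $n$, each $r$-cell $I\subset[1/L,1-1/L]$ satisfies $\mathrm P(\sup_I\Psi>(\sqrt2+\delta)H)\le n^{-\delta/2}$.

With probability tending to one, the cells on which this level is exceeded have total length at most $n^{-\delta/4}$. By Lemma A.3(b), the $\tau_j$ belonging to them sum to $O(\sqrt nL^{1/4}n^{-\delta/8})=o(\sqrt n)$, for every $F\in\mathcal B$. Since $H\sum t_j\lesssim N$ and $\delta$ is arbitrary, the lemma follows. ∎

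**Lemma A.5 (Score identity).** *Let $f$ be bounded, measurable and nonrandom. Given the data,*
$$\mathrm E\Big[\Big(n\int A(fm)\,d\nu+n^a(\alpha f-|\alpha|Ff)\Big)^2\,\Big|\,Z_1,\dots,Z_n\Big]\le n^a\alpha f^2+\mathrm E\Big[n\,\mathbb G_n\Big(\frac{A(fm)}{g_F}\Big)^2\,\Big|\,Z_1,\dots,Z_n\Big].$$
*In particular, $\int A(fm)\,d\nu=O_{\mathrm P}(n^{-1/2})$.*

*Proof.* Let $\mathsf G$ be the law of the gamma process $\mu$ with shape measure $n^a\alpha$. Its quasi-invariance [20] states that, for nonnegative measurable $\Xi$ and small $|t|$,
$$\int\Xi(\mu)\,d\mathsf G=\int\Xi\big((1+tf)\mu\big)\exp\Big\{n^a\!\int\log(1+tf)\,d\alpha-t\mu f\Big\}\,d\mathsf G .$$
Take $\Xi(\mu)=\prod_ig_\mu(Z_i)$. Under the law proportional to $\Xi\,d\mathsf G$, we have $\mu=|\mu|F$, where $F$ follows the posterior and $|\mu|\sim\operatorname{Gamma}(n+n^a|\alpha|,1)$ is independent of $F$. With $p_i:=(A(fm)/g_F)(Z_i)$, the identity says that
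$$\exp\Big\{n^a\!\int\log(1+tf)\,d\alpha-t|\mu|Ff+\sum_i\log(1+tp_i)\Big\}$$
has conditional mean one.

Since $|p_i|\le\|f\|_\infty$, we may differentiate twice at $t=0$. This shows that $(n^a\alpha f-|\mu|Ff+\sum p_i)^2$ and $n^a\alpha f^2+\sum p_i^2$ have the same conditional mean. Apply Jensen's inequality in $|\mu|$, and note that $\sum p_i-nFf=n\int A(fm)\,d\nu$. ∎

**Lemma A.6 (Residuals).**

*(a) Uniformly in $F\in\mathcal B'$, we have $\int|\Delta|\varphi\lesssim r$, and $r^{-1}\int\psi\Delta\varphi\to\int_0^1\psi\kappa\rho$ for every $\psi\in C[0,1]$.*

*(b) For $F\in\mathcal B'$, let $\mathcal X_F$ be a class of functions on $(0,\infty)$ that does not depend on the data. Suppose that, uniformly in $F\in\mathcal B'$ and $\chi\in\mathcal X_F$,*
$$|\chi|\lesssim g_F,\qquad\int\frac{\chi^2}{g_F}\lesssim r,\qquad\mathrm E^\varphi_F\sup_{\chi\in\mathcal X_F}\Big|(\mathbb G_n-G_F^\varphi)\frac\chi{g_F}\Big|=o(r),$$
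*where $\mathrm E_F^\varphi$ refers to sampling from $G_F^\varphi$. Then*
$$\sup_{\chi\in\mathcal X_F}\Big|\int\chi\,d\nu+\int\chi\varphi\Big|=o_{\mathrm P}(r).$$
*The third condition follows from the first two if $\log|\mathcal X_F|=o(N)$.*

*Proof.* (a) We have $r\kappa(x_j)w_j=c_a\tau_jL/n$ and $|t_j-2c_a|\le|\tau_j-\tau|$. On $\mathcal B'$ we have $\sum(\tau_j-\tau)^2=o(\sqrt n)$ and $\sum\tau_j^2\lesssim\sqrt n$. Hence
$$\sum_j\big|Ht_j\tau_j/n-r\kappa(x_j)w_j\big|=o(r). \tag{A.6}$$
By Lemma A.3(c) and (2.5), $\int|\Delta-g^r|\varphi=o(r)$. By the definition of $R$,
$$\int\psi g^r\varphi=\sum_j(\psi(x_j)+o(1))\,Ht_j\tau_j/n+O(R/n),$$
and $R/n=o(r)$. Now use (A.6) and (2.4).

(b) Since $g_F^\varphi\le2g_F$, the functions $\chi/g_F$ are bounded and have variance $O(r)$ under $G_F^\varphi$. Let $Y$ denote the supremum in the third condition. Talagrand's inequality, in the form of [3], gives
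$$(G_F^\varphi)^n\big(Y>2\mathrm E_F^\varphi Y+C\sqrt{rt/n}+Ct/n\big)\le e^{-t}.$$
So $(G_F^\varphi)^n(Y>\delta r)\le e^{-c_\delta N}$ for each $\delta>0$ and large $n$. By (2.8), $Y=o_{\mathrm P}(r)$.

It remains to evaluate the centring. By (a) and (2.6), $\int g_F\varphi^2\lesssim r$. Also $1-\int g_Fe^{-\varphi}\le\int g_F\varphi=o(\sqrt r)$ and $\int|\chi|\lesssim\sqrt r$. Therefore
$$G_F^\varphi\frac\chi{g_F}-\int\chi=\int\chi(e^{-\varphi}-1)+o(r)=-\int\chi\varphi+o(r).$$
The last step uses $\int|\chi|\varphi^2\le\sup\varphi\cdot(\int\chi^2/g_F)^{1/2}(\int g_F\varphi^2)^{1/2}=o(r)$.

For a finite class, Bernstein's inequality gives $\mathrm E_F^\varphi Y\lesssim\sqrt{rt/n}+t/n$ with $t=\log(2|\mathcal X_F|)$. This proves the last assertion. ∎

**Lemma A.7 (Convergence of the smoothed score).** *Let $S:=A^*\nu$ and $W:=r^{-1}\eta*S$.*

*(a) If $f\in C^2(\mathbb R)$ vanishes on $[1-s,\infty)$ for some $s>0$, then $\int f(W-\kappa)=o_{\mathrm P}(1)$.*

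*(b) For every compact $J\subset(0,1)$, $\int_J|W-\kappa|=o_{\mathrm P}(1)$.*

*Proof.* We work on $\mathcal B'$. We use repeatedly that $g_F\ge c_s$ on $(0,1-s]$. On that interval it implies $|\Delta|\lesssim g_F$ and $\int_0^{1-s}\Delta^2/g_F\lesssim r$.

(a) Let $f_1:=f/\rho$ on $[0,1]$, extended by zero to the right. By (2.9), $\chi:=A(f_1\sigma)$ equals $f_1\Delta+O(\sqrt r)$. It is supported in $(0,1-s]$ and satisfies the conditions of Lemma A.6(b). Lemmas A.5 and A.6 give
$$\int fS=\int A(f_1m)\,d\nu-\int\chi\,d\nu=\int\chi\varphi+o_{\mathrm P}(r)=r\int f\kappa+o_{\mathrm P}(r).$$
Finally $\int(\eta*f-f)S=O(\ell^2)=o(r)$, because $\eta$ is symmetric and $\int_0^{1-s/2}|S|\lesssim1$.

(b) Choose $s$ and a smooth $\zeta$ with values in $[0,1]$ that equals one on $J$ and has compact support in $(2s,1-2s)$. Let $\mathcal I$ be the set of cells that meet the support of $\zeta$. We first bound the regularity of $W$. We then show that $W$ is close to $\kappa$ at the atoms of $m$, and finally pass from $m$ to $m_0$.

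*Step 1: regularity of $W$.* Consider the functions $\chi=\mathbf 1_{(0,1-s]}\cdot(\eta_0*u)$ with $\|u\|_2^2\le r$. They are bounded and satisfy $\|\chi\|_\ell^2\lesssim r$, so $\int\chi\varphi=o(r)$ by (2.5). The expected supremum in Lemma A.6(b) is
$$\sqrt r\ \mathrm E_F^\varphi\big\|\eta_0*\{\mathbf 1_{(0,1-s]}\,g_F^{-1}(\mathbb G_n-G_F^\varphi)\}\big\|_2\lesssim\sqrt{r/(n\ell)}=o(r).$$
Hence $\nu_1:=\eta_0*(\mathbf 1_{(0,1-s]}\nu)$ satisfies $\|\nu_1\|_2=o_{\mathrm P}(\sqrt r)$.

On $(-\infty,1-s-\ell]$, the function $W$ coincides with the Lipschitz function $\tilde W:=r^{-1}\eta_0*(k\mathbf 1_{(0,2]})*\nu_1$. The Fourier transform of $k\mathbf 1_{(0,2]}$ is $O((1+|\omega|)^{-1/2})$, and $|\hat\eta_0(\omega)|\le\min(1,2/(\ell|\omega|))$. It follows that
$$\|\tilde W\|_2+[\tilde W]+\sqrt\ell\,\|\tilde W'\|_2=o_{\mathrm P}(r^{-1/2}). \tag{A.7}$$
The same bound holds for $U:=\zeta|W-\kappa|$. Indeed, multiplication by $\zeta$ is bounded for this sum of norms, $\zeta\kappa$ is a fixed $C^2$ function, and taking absolute values increases none of the three terms. By Lemma A.3(b), for $u=\tilde W$ and for $u=U$,
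$$\sum_{I\subset(3\ell,\infty)}(m+m_0)(I)\operatorname*{osc}_{3I}u\lesssim\sqrt r\,\sqrt\ell\,\|u'\|_2=o_{\mathrm P}(1). \tag{A.8}$$

*Step 2: the unsmoothed score is small at the atoms.* We show that
$$\sum_{I\in\mathcal I}\Big|\int_IS\,dm\Big|=o_{\mathrm P}(r). \tag{A.9}$$
Put $\xi:=\sum_{I\in\mathcal I}(A(\mathbf 1_Im)/g_F)^2$, which takes values in $[0,1]$. Splitting $k$ at $1/n$, write $A(\mathbf 1_Im)=e_I+e_I^\circ$, where $\int_0^1e_I^2\le Lm(I)^2$, $\int e_I^\circ\le2m(I)/\sqrt n$ and $e_I^\circ\le g_F$. For every $F\in\mathcal B$ this gives
$$G_F^\varphi\xi\le2G_F\xi\lesssim\sum_{I\in\mathcal I}\big(Lm(I)^2+m(I)/\sqrt n\big)\lesssim Lr .$$
By Chernoff's bound, $(G_F^\varphi)^n(n\mathbb G_n\xi>CLN)\le e^{-LN}$ for large $C$. Since always $n\mathbb G_n\xi\le n$, inequality (2.8) and the bound on the posterior mass of $\mathcal B^c$ give $\mathrm E[\mathbf 1_{\Omega_n}n\mathbb G_n\xi]\lesssim LN$.

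Now sum the inequality of Lemma A.5 over $f=\mathbf 1_I$, $I\in\mathcal I$, and note that $\int A(\mathbf 1_Im)\,d\nu=\int_IS\,dm$. By the Cauchy–Schwarz inequality,
$$n\sum_{I\in\mathcal I}\Big|\int_IS\,dm\Big|=O_{\mathrm P}\big(\sqrt{LN/\ell}+n^a\big)=O_{\mathrm P}(\sqrt{nL}).$$
This is $o_{\mathrm P}(N)$, which proves (A.9).

*Step 3: the effect of smoothing.* Let $f$ be constant and equal to $\pm1$ on each cell of $\mathcal I$, and zero elsewhere. Put
$$\chi_f(z):=\int f(x)\,(k-\eta*k)(x-z)\,dm(x),\qquad\text{so that}\qquad\int\chi_f\,d\nu=\int f\,(S-rW)\,dm .$$
The function $\chi_f$ vanishes for $z>1-s$ and is $O(\ell)$ for $z\le4\ell$. For $z>4\ell$, (A.5) and Lemma A.3(c) give
$$\chi_f(z)=\int_{(z,z+\ell]}f(x)k(x-z)\,dm(x)+O(M(z)),\qquad|\chi_f|\lesssim|\Delta|+M .$$
Here $M\lesssim\sqrt{r/\ell}$ is bounded. There are $2^{O(1/\ell)}=e^{o(N)}$ choices of $f$, so Lemma A.6(b) applies to the class of all $\chi_f$.

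On the support of $\varphi_j$, the last integral differs from $f(x_j)w_jk_\circ(x_j-z)$ by at most $g^r(z)-w_jk_\circ(x_j-z)$. Recall also that the cells of $\mathcal I$ carry $m$-mass $o(1)$ outside the points $x_j$. With (2.5) and (A.6) we get, uniformly in $f$,
$$\int\chi_f\varphi=\sum_jf(x_j)Ht_j\tau_j/n+O(R/n)+o(r)=r\int f\kappa\,dm+o(r).$$
Therefore $r\int f(W-\kappa)\,dm=\int fS\,dm+o_{\mathrm P}(r)$, uniformly in $f$. Maximizing over the signs and using (A.9) yields
$$\sum_{I\in\mathcal I}\Big|\int_I(W-\kappa)\,dm\Big|=o_{\mathrm P}(1).$$
By (A.8) and the Lipschitz continuity of $\kappa$ on these cells, the absolute values can be moved inside the integrals. Hence $\int U\,dm=o_{\mathrm P}(1)$.

*Step 4: from $m$ to $m_0$.* We have
$$\int U\,dm_0\le\int U\,dm+\Big|\int\eta*U\,d\sigma\Big|+\int|U-\eta*U|\,d(m+m_0).$$
The first term is $o_{\mathrm P}(1)$ by Step 3. The second is $O(\sqrt r\,[U])=o_{\mathrm P}(1)$ by Lemma A.3(a) and (A.7). The third is $o_{\mathrm P}(1)$ by (A.8). Since $\rho$ is bounded away from zero, (b) follows. ∎
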